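# Optimal image charges and image monopoles for Chern-Simons-like walls of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar Chern-Simons-like mirror with coupling $\mu$ attracts a point charge with the fraction $\kappa=\mu^2/(4+\mu^2)$ of the energy of a perfect conductor. We show that this factor is the exact optimum for a much larger class of systems. We construct the photon propagator for a wall of any shape carrying any magnetoelectric profile $0\le\theta(\mathbf x)\le\mu$, and prove that no such wall exceeds the fraction $\kappa$. In every convex cavity, and for every position of the charge, the fraction $\kappa$ is approached by an explicit pattern of cones. This property characterizes convexity, and among convex cavities the optimum is reached exactly only by the plane. For a wall region of general shape the optimum equals the value of a convex variational problem, which we solve for a ball. We also obtain optimal bounds on the induced magnetic field and the image monopole, and bounds for spins and atoms. All results hold to all orders in $\mu$.

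## 1 Introduction

Chern-Simons terms concentrated on surfaces are a simple way to describe material boundaries in field theory. They have been used for the Casimir force [1] and the Casimir-Polder force [2]. They also arise at the interfaces of axion electrodynamics [3], where an electric charge acquires an image magnetic monopole [4,5].

Oliveira, Borges, Barone and Barone [6] computed the propagator for one such plane with coupling $\mu$. They found that a charge $q$ has an image charge $-\kappa q$ and an image monopole $gq$, with

$$
\kappa=\frac{\mu^2}{4+\mu^2},\qquad g=\frac{2\mu}{4+\mu^2}. \tag{1}
$$

Its interaction energy is therefore $\kappa$ times that of a perfect conductor. Static Green's functions are also known for a sphere and a cylinder [7]. More recently, two spheres were treated to leading order in the coupling [8]. General shapes were reduced to surface integral equations, which were solved numerically for tori and shells [9].

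These works compute the response of a given boundary. They leave open how large the response can be when the shape, the number of sheets and the coupling profile are all free. Shape-independent limits are known for Casimir-Polder forces near dielectrics [10] and for the real-frequency polarizabilities of bi-isotropic particles [11]. We know of no such limits for the image charge and the image monopole.

This paper determines them. In section 2 we construct the propagator for an arbitrary wall. Section 3 contains the main result, Eq. (21): the optimal attraction in every convex cavity is exactly $\kappa$ times that of the conductor. Section 4 gives the optimum for a general region. Section 5 deals with the induced fields, section 6 with spins and atoms, and section 7 concludes. Two proofs are placed in appendices.

Several tools are borrowed. Projection operators, shifts by a null Lagrangian and laminates come from the theory of composites and optimal design [12,13]. The spectral treatment of an antisymmetric perturbation follows the idea of [14]. The comparison of a convex domain with a supporting half-space is classical in potential theory (see [15] for finer estimates).

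We use Heaviside-Lorentz units with $\hbar=c=1$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the real $L^2(\mathbb R^3)$ product and norm.

## 2 The photon propagator for an arbitrary wall

Let a piecewise smooth surface divide space into two open sets, a vacuum region $V$ that contains the sources and a wall region $\Omega$. We consider

$$
\mathcal L=-\tfrac14F_{\rho\nu}F^{\rho\nu}-\theta(\mathbf x)\,\mathbf E\cdot\mathbf B-J^\rho A_\rho,
\qquad \theta=0\ \text{in }V,\quad 0\le\theta\le\mu\ \text{in }\Omega. \tag{2}
$$

A *wall* is any measurable $\theta$ of this kind. Each jump of $\theta$ is a Chern-Simons sheet. The model of [6] corresponds to $\theta=\mu$ in $\Omega=\{x^3<0\}$.

Take fields proportional to $e^{\xi t}$, with $\xi\ge0$. The inhomogeneous equations are

$$
\nabla\cdot\mathbf D=J^0,\qquad \nabla\times\mathbf H=\mathbf J+\xi\mathbf D,\qquad
\mathbf D=\mathbf E-\theta\mathbf B,\quad \mathbf H=\mathbf B+\theta\mathbf E. \tag{3}
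$$

Write $F=(\mathbf E,\mathbf B)$ and $\mathcal JF=(-\mathbf B,\mathbf E)$, so that $(\mathbf D,\mathbf H)=(1+\theta\mathcal J)F$. The square-integrable solutions of the homogeneous equations form the space

$$
\mathcal F=\{(\mathbf E,\mathbf B):\ \nabla\times\mathbf E=-\xi\mathbf B,\ \nabla\cdot\mathbf B=0\}. \tag{4}
$$

Let $\Pi$ be the orthogonal projector on $\mathcal F$. Integration by parts shows that $\mathcal F^\perp$ consists of the pairs $(\mathbf D,\mathbf H)$ that solve the differential equations in (3) without sources. Hence $\mathcal J\mathcal F=\mathcal F^\perp$, and $\Pi\mathcal J\Pi=0$.

Let $F_0\in\mathcal F$ be the field of the sources in empty space. To make it square-integrable, we spread each point source symmetrically over a small ball in $V$. By the mean value property (with a change of normalization if $\xi>0$), this affects neither the field outside the ball nor the interaction with the wall.

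Equations (3) say that $(1+\theta\mathcal J)F-F_0\in\mathcal F^\perp$, that is,

$$
(1+A)F=F_0,\qquad A=\Pi\,\theta\mathcal J\,\Pi. \tag{5}
$$

The operator $A$ is antisymmetric. Since a constant $\theta$ drops out,

$$
A=\Pi\left(\theta-\tfrac\mu2\right)\mathcal J\,\Pi,\qquad \|A\|\le\frac\mu2. \tag{6}
$$

Therefore

$$
N=-A^2,\qquad K=\frac{N}{1+N}\qquad\text{satisfy}\qquad 0\le N\le\frac{\mu^2}4,\quad 0\le K\le\kappa. \tag{7}
$$

Equation (5) then has a unique solution, and the gauge-invariant propagator that takes $F_0$ to $F$ is

$$
(1+A)^{-1}=1-K-A(1-K). \tag{8}
$$

It can be evaluated from $1-K=\frac{8}{8+\mu^2}\sum_{n\ge0}\big(\frac{\mu^2-8N}{8+\mu^2}\big)^n$. By (7), this series converges for every $\mu$.

We now compare with a perfect conductor filling $\Omega$. Let $\mathcal F_c\subset\mathcal F$ be the fields that vanish in $\Omega$. The field $F_c$ in the presence of the conductor is the orthogonal projection of $F_0$ on $\mathcal F_c$, because the orthogonality condition is the weak form of Maxwell's equations in $V$. In electrostatics this is Thomson's principle. Bounded pieces of the conductor are neutral, and pieces of infinite volume are grounded.

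Let $Q$ project on the complement of $\mathcal F_c$ in $\mathcal F$, and set $U=QF_0=F_0-F_c$. Thus $U=F_0$ in $\Omega$, and $-U$ is the field induced by the conductor. Multiplication by $\theta$ annihilates $\mathcal F_c$, so $A=AQ$, and by antisymmetry $A=QAQ$. It follows that $K=QKQ$ and

$$
F=F_0-KU-A(1-K)U,\qquad 0\le K\le\kappa\,Q. \tag{9}
$$

The symmetric part of the reflected propagator is thus bounded by $\kappa$ times that of the conductor, for every wall and every $\xi\ge0$. The derivation used only that the values of $\theta$ lie in an interval of length $\mu$.

As a check, take the uniform half-space, and let $s=1$ in $\Omega$ and $s=-1$ in $V$. By the image method, $U$ is source-free on each side, with $\mathbf E_\parallel,B_\perp$ even and $E_\perp,\mathbf B_\parallel$ odd in $x^3$. Hence $s\mathcal JU\in\mathcal F$. Equation (6) gives $AU=\frac\mu2s\mathcal JU$ and $NU=\frac{\mu^2}4U$, so that

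$$
F=F_0-\kappa U-g\,s\mathcal JU. \tag{10}
$$

For a static charge these are the fields found in [6].

## 3 Charge-wall interaction

For $\xi=0$ we have $\Pi=\mathrm{diag}(P,1-P)$, where $P$ projects on gradients. With $T=P\theta(1-P)$,

$$
A(\mathbf E,\mathbf B)=(-T\mathbf B,\,T^\dagger\mathbf E),\qquad N=\mathrm{diag}(TT^\dagger,\,T^\dagger T). \tag{11}
$$

We use the letters $N$ and $K$ for the diagonal blocks as well. A charge $q$ at $\mathbf b\in V$ has $F_0=(\mathbf E_0,0)$ and $U=(\mathbf u,0)$, and (9) becomes

$$
\mathbf E=\mathbf E_0-K\mathbf u,\qquad \mathbf B=-T^\dagger(1-K)\mathbf u. \tag{12}
$$

The interaction energy is $q/2$ times the reflected potential at $\mathbf b$, which is $\frac12\langle\mathbf E_0,\mathbf E-\mathbf E_0\rangle$. For the wall and for the conductor it equals, respectively,

$$
\mathcal E=-\tfrac12\langle\mathbf u,K\mathbf u\rangle,\qquad \mathcal E_c=-\tfrac12\|\mathbf u\|^2. \tag{13}
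$$

The attenuation factor $\eta=\mathcal E/\mathcal E_c$ of any wall therefore obeys

$$
0\le\eta\le\kappa. \tag{14}
$$

To see when $\eta$ is close to $\kappa$, note that $T^\dagger\mathbf u=(1-P)(\theta-\frac\mu2)\mathbf u$. Pythagoras' theorem gives $\langle\mathbf u,N\mathbf u\rangle=\frac{\mu^2}4(1-\Delta)\|\mathbf u\|^2$, where

$$
\Delta=\frac{4}{\mu^2\|\mathbf u\|^2}\left[\int\theta(\mu-\theta)\,\mathbf u^2\,d^3x+\Big\|P\theta\mathbf u-\frac\mu2\mathbf u\Big\|^2\right]. \tag{15}
$$

The function $t/(1+t)$ is concave on $[0,\mu^2/4]$. Bounding it below by its chord, and applying Jensen's inequality to the spectral measure of $N$, we find

$$
\kappa(1-\Delta)\le\eta\le\frac{\mu^2(1-\Delta)}{4+\mu^2(1-\Delta)}. \tag{16}
$$

So $\eta\to\kappa$ if and only if $\Delta\to0$.

Now let $V$ be convex. It may be unbounded, so slabs, wedges and pipes are included. The conductor is grounded and carries a surface charge $-q\sigma$, where $\sigma>0$ is the inward normal derivative of the Dirichlet Green's function $G_V(\cdot,\mathbf b)$. The field $\mathbf u$ is the Coulomb field of $q\sigma$.

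At a smooth point $\mathbf y\in\partial V$ with outward normal $\mathbf n$, let $H\supset V$ be the supporting half-space. The function $G_H-G_V$ is harmonic and non-negative in $V$, and it vanishes at $\mathbf y$. Hence

$$
\sigma(\mathbf y)\le\sigma_H(\mathbf y)=\frac{(\mathbf y-\mathbf b)\cdot\mathbf n}{2\pi|\mathbf y-\mathbf b|^3}. \tag{17}
$$

By Hopf's lemma, equality at one point forces $G_H=G_V$, and so $V=H$.

Use polar coordinates $(r,\omega)$ centered at $\mathbf b$, and let $\mathbf X(\omega)$ be the point at which the ray of direction $\omega$ leaves $V$. By convexity the ray does not return. Since $\sigma_H\,dS=d\omega/2\pi$, we can write

$$
\sigma\,dS=f(\omega)\frac{d\omega}{2\pi},\qquad f=\frac{\sigma}{\sigma_H}\le1. \tag{18}
$$

We set $f=0$ on rays that never leave $V$, and omit these rays from the integrals below.

Consider a wall that is constant along rays, $\theta=\mu\chi(\omega)$ in $\Omega$. There $\mathbf u=\mathbf E_0=q\,\omega/4\pi r^2$. For any test function $\phi$, radial integration gives

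$$
\langle\theta\mathbf u,-\nabla\phi\rangle=\frac{\mu q}{4\pi}\int d\omega\,\chi(\omega)\,\phi(\mathbf X(\omega)). \tag{19}
$$

So $P\theta\mathbf u$ is the Coulomb field of the charge $\frac{\mu q}{4\pi}\chi\,d\omega$ placed on $\partial V$. By (18), $\frac\mu2\mathbf u$ is the same field with $\chi$ replaced by $f$. If $\chi$ takes only the values $0$ and $1$, the first term of (15) vanishes and

$$
\Delta=\frac{q^2}{16\pi^3\|\mathbf u\|^2}\iint d\omega\,d\omega'\,
\frac{(\chi-f)(\omega)\,(\chi-f)(\omega')}{|\mathbf X(\omega)-\mathbf X(\omega')|}. \tag{20}
$$

Divide the sphere of directions into cells of diameter at most $h$. In each cell choose a subset whose area is the integral of $f$ over that cell, which is possible because $0\le f\le1$. Let $\chi_h$ be the indicator function of the union of these subsets. The resulting wall is a bundle of truncated cones, each bounded by a Chern-Simons sheet of coupling $\mu$.

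The function $\chi_h-f$ is bounded and has zero mean on each cell. Its integral against any fixed $L^1$ function therefore tends to zero with $h$. If $d$ is the distance from $\mathbf b$ to $\partial V$, then $|\mathbf X(\omega)-\mathbf X(\omega')|\ge d\,|\omega-\omega'|$. The kernel in (20) is thus integrable on $S^2\times S^2$, and can be approximated in $L^1$ by finite sums of products. Hence $\Delta\to0$. Together with (14) and (16), this proves that

$$
\boxed{\ \inf_{0\le\theta\le\mu}\mathcal E=\frac{\mu^2}{4+\mu^2}\,\mathcal E_c\qquad\text{for every convex }V\text{ and every }\mathbf b\in V.\ } \tag{21}
$$

The energy formula of [6] is thus the optimal law of every convex cavity. The pattern of cones depends on $\mathbf b$ but not on $\mu$.

The optimal filling fraction is unique. Suppose that $\eta\to\kappa$ along a sequence of walls, and let $\bar\theta$ be a weak-$*$ limit point of the sequence. Since $\Delta\to0$,

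$$
P\bar\theta\mathbf u=\tfrac\mu2\mathbf u. \tag{22}
$$

The profile $\mu f1_\Omega$ also satisfies (22), so $(\bar\theta-\mu f1_\Omega)\mathbf E_0$ is divergence-free. This means that $\bar\theta-\mu f1_\Omega$ is independent of $r$. It vanishes near $\mathbf b$, and hence everywhere.

If a single wall has $\eta=\kappa$, then (15) also requires $\theta\in\{0,\mu\}$ in $\Omega$. Since $f>0$ on the rays that reach $\Omega$, this gives $f=1$ on them. By the equality case of (17), *the infimum (21) is attained only when $V$ is a half-space and $\theta=\mu$ in $\Omega$*.

Convexity is also necessary. Let $V$ be a smooth bounded domain with connected exterior, and suppose it is not convex. Then some segment joining two points $\mathbf b,\mathbf x\in V$ crosses $\Omega$. Take $\phi=a(\omega)\zeta(r)\ge0$, where $a$ is supported in a narrow cone around this segment and is positive on its axis. Let $\zeta$ rise from $0$ to $1$ near $\mathbf b$ and return to $0$ near $\mathbf x$.

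Then $\partial_r\phi$ is supported in $V$, so $\langle\bar\theta\mathbf u,\nabla\phi\rangle=0$ for every wall $\bar\theta$. But $\langle\mathbf u,-\nabla\phi\rangle=q\int\sigma\phi\,dS\ne0$. Equation (22), whose derivation did not use convexity, has no solution, so $\sup\eta<\kappa$ at this $\mathbf b$. *Among such cavities, (21) holds at all positions if and only if the cavity is convex.*

As an example, take a spherical cavity of radius $R$. Let $r(\omega)=|\mathbf X(\omega)-\mathbf b|$. The Poisson kernel and the chord relation $r(\omega)r(-\omega)=R^2-|\mathbf b|^2$ give

$$
f(\omega)=\frac{r(-\omega)}{r(\omega)+r(-\omega)},\qquad
\inf\mathcal E=-\frac{\mu^2}{4+\mu^2}\,\frac{q^2R}{8\pi(R^2-|\mathbf b|^2)}. \tag{23}
$$

For a charge at the center, the uniform wall gives $\mathcal E=0$, because $\theta\mathbf E_0$ is then a gradient. The optimal walls have $f=1/2$. Removing half of the material thus raises the binding energy from zero to the largest value allowed.

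## 4 The optimum for a general region

For other regions the bound (14) need not be optimal, but the optimum can still be found. Let $\mathbf e$ and $\mathbf h$ range over square-integrable gradient fields. Minimizing $\|\theta\mathbf e-\mathbf h\|^2$ over $\mathbf h$ gives $\langle\mathbf e,N\mathbf e\rangle$. A further minimization over $\mathbf e$ shows that

$$
-2\mathcal E=\min_{\mathbf e,\mathbf h}\left\{\|\mathbf e-\mathbf E_0\|^2+\|\theta\mathbf e-\mathbf h\|^2\right\}. \tag{24}
$$

The minimizers are the physical fields $\mathbf E$ and $\mathbf H=P\theta\mathbf E$.

The last term is convex in $\theta$ at each point, so it is largest at $\theta=0$ or $\theta=\mu$. This gives an upper bound on $-2\mathcal E$, and appendix A shows that layered walls approach it. For every region $\Omega$,

$$
\sup_{0\le\theta\le\mu}(-2\mathcal E)=\min_{\mathbf e,\mathbf h}\left\{\|\mathbf e-\mathbf E_0\|^2+\int_V\mathbf h^2+\int_\Omega\max\big[\mathbf h^2,(\mu\mathbf e-\mathbf h)^2\big]\right\}. \tag{25}
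$$

The right-hand side is a convex problem in which the wall no longer appears. As a check, the trial fields $\mathbf e=\mathbf E_0-\kappa\mathbf u$ and $\mathbf h=g\mathbf u$ give $(\kappa^2+g^2)\|\mathbf u\|^2=\kappa\|\mathbf u\|^2$, which is (14) again.

Suppose that the fields of the uniform wall $\theta=\mu1_\Omega$ satisfy

$$
(\mu\mathbf E-\mathbf H)^2>\mathbf H^2\quad\text{in }\Omega. \tag{26}
$$

Using them as trial fields in (24) shows that every other wall attracts strictly less.

Appendix B proves (26) for all $\mu$ when $\Omega$ is a ball of radius $R$ and the charge is at a distance $b>R$ from its center. Every wall contained in this ball therefore satisfies

$$
|\mathcal E|\le\frac{q^2}{8\pi}\sum_{l\ge1}\frac{\mu^2\,l(l+1)}{(2l+1)^2+\mu^2\,l(l+1)}\,\frac{R^{2l+1}}{b^{2l+2}}, \tag{27}
$$

with equality only for uniform filling. The multipole coefficients are those of the known spherical solution [7,9]. The new statement is that this solution is optimal among all walls in the ball.

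## 5 Electromagnetic field

Small $\Delta$ controls the fields as well as the energy. From (7) and (16),

$$
\|(\kappa-K)\mathbf u\|^2\le\kappa\langle\mathbf u,(\kappa-K)\mathbf u\rangle\le\kappa^2\Delta\|\mathbf u\|^2 .
$$

By (15), $T^\dagger\mathbf u$ differs from $(\theta-\frac\mu2)\mathbf u$ by at most $\frac\mu2\sqrt\Delta\,\|\mathbf u\|$ in norm. For a wall with values $0$ and $\mu$, put $s=2\theta/\mu-1$. Equation (12) and $\|T\|\le\mu/2$ then give

$$
\|\mathbf E-\mathbf E_0+\kappa\mathbf u\|\le\kappa\sqrt\Delta\,\|\mathbf u\|,\qquad
\|\mathbf B+g\,s\,\mathbf u\|\le\frac\mu2\sqrt\Delta\,\|\mathbf u\|. \tag{28}
$$

The differences are harmonic in $V$, so convergence in norm implies locally uniform convergence there. For the cones of section 3, as $h\to0$,

$$
\mathbf E\to\mathbf E_0-\kappa\mathbf u,\qquad \mathbf B\to g\,\mathbf u\qquad\text{in }V. \tag{29}
$$

Each image charge $q'$ of the conducting cavity is replaced by a charge $\kappa q'$ together with a monopole $-gq'$. The whole planar solution (10) is thus recovered inside every convex cavity.

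For an arbitrary wall, (12) gives $\|\mathbf B\|^2=\langle\mathbf u,K(1-K)\mathbf u\rangle$. Since $\|K\mathbf u\|\ge\eta\|\mathbf u\|$,

$$
\frac12\int\mathbf B^2\,d^3x\le\eta(1-\eta)\,|\mathcal E_c|\le g_*^2\,|\mathcal E_c|,\qquad
g_*=\begin{cases}g,&\mu\le2,\\[2pt] 1/2,&\mu\ge2.\end{cases} \tag{30}
$$

The induced magnetic energy never exceeds one quarter of the conductor's image energy, however strong the coupling. By (28), the constant $g_*^2$ is optimal in every convex cavity. It is approached by the cones with coupling $\min(\mu,2)$.

The image monopole can be bounded directly when $\Omega$ is a half-space at distance $R$ from the charge, with any profile inside it. Write $\mathbf H=-\nabla\psi$, with $\psi$ vanishing at infinity. Define the effective monopole by $\psi(\mathbf b)=g_{\rm eff}\,q/8\pi R$, so that $g_{\rm eff}=g$ for the uniform wall.

Let $s=1$ in $\Omega$ and $s=-1$ in $V$. By section 2, $s\mathbf u$ is divergence-free, so $\langle s\mathbf u,\mathbf H\rangle=0$. Also $\langle\mathbf u,\mathbf B\rangle=0$, and $\mathbf H=\mathbf B$ in $V$. Finally, $\mathbf H=P\theta\mathbf E$ is orthogonal to $\mathbf E_0-\mathbf u$. Hence

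$$
q\psi(\mathbf b)=\langle\mathbf u,\mathbf H\rangle=\langle(1-s)\mathbf u,\mathbf B\rangle=-\langle s\mathbf u,\mathbf B\rangle .
$$

With $\|\mathbf u\|^2=q^2/8\pi R$ and (30), the Cauchy-Schwarz inequality yields

$$
g_{\rm eff}^2\le\eta(1-\eta),\qquad |g_{\rm eff}|\le g_*. \tag{31}
$$

Every uniform planar mirror saturates the first inequality. No structure placed behind a plane gives a larger monopole than the planar mirror of coupling $\min(\mu,2)$.

## 6 Wall-spin and wall-atom interactions

Let the particle also carry a magnetic moment $\mathbf m$, so that $F_0=(\mathbf E_0,\mathbf B_0)$ and $U=(\mathbf u,\mathbf w)$. At fixed currents the energy is $\frac12\langle\mathbf E_0,\mathbf E-\mathbf E_0\rangle-\frac12\langle\mathbf B_0,\mathbf B-\mathbf B_0\rangle$. Equations (9) and (11) turn it into

$$
-\tfrac12\langle\mathbf u,K\mathbf u\rangle+\tfrac12\langle\mathbf w,K\mathbf w\rangle+\langle\mathbf w,T^\dagger(1-K)\mathbf u\rangle. \tag{32}
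$$

The last term equals $-\mathbf m\cdot\mathbf B_q(\mathbf b)$, where $\mathbf B_q$ is the magnetic field (12) induced by the charge. The energy of the dipole near the conductor is $\mathcal E_c^m=\frac12\|\mathbf w\|^2$. From (9) and (30),

$$
0\le\tfrac12\langle\mathbf w,K\mathbf w\rangle\le\kappa\,\mathcal E_c^m,\qquad
|\mathbf m\cdot\mathbf B_q(\mathbf b)|\le2g_*\sqrt{|\mathcal E_c|\,\mathcal E_c^m}. \tag{33}
$$

The planar mirror attains the upper limit in the first bound.

For spin $1/2$ we set $\mathbf m=\gamma\mathbf S$. The term quadratic in $\mathbf m$ is then a multiple of the identity, and the level splitting is $|\gamma\mathbf B_q(\mathbf b)|$. For a half-space, $|\mathcal E_c|=q^2/16\pi R$ and $\mathcal E_c^m\le\mathbf m^2/32\pi R^3$. The splitting due to any wall behind the plane is therefore at most $\sqrt2\,g_*|\gamma q|/16\pi R^2$. This is $\sqrt2$ times the largest value for a planar mirror [6] with coupling at most $\mu$. We do not claim that the factor $\sqrt2$ is optimal.

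The same argument applies to a ground-state atom with a symmetric positive polarizability $\alpha(i\xi)$. Its Casimir-Polder energy is

$$
\mathcal E_{CP}=-\frac1{2\pi}\int_0^\infty d\xi\ \mathrm{Tr}\,[\alpha(i\xi)\,\Gamma(i\xi)],
$$

where $\Gamma\mathbf p$ is the reflected electric field at the position of a dipole $\mathbf p$. The dipole is a polarization density $\boldsymbol{\mathcal P}$, and $(\mathbf E_0+\boldsymbol{\mathcal P},\mathbf B_0)\in\mathcal F^\perp$. Therefore

$$
\mathbf p\cdot\Gamma\mathbf p=-\langle F_0,F-F_0\rangle=\langle U,KU\rangle ,
$$

because the antisymmetric term of (9) drops out. For the conductor the same quantity is $\|U\|^2$. Taking $\mathbf p$ along the principal axes of $\alpha$ and integrating over $\xi$, we obtain for every wall

$$
\kappa\,\mathcal E_{CP,c}\le\mathcal E_{CP}\le0, \tag{34}
$$

where $\mathcal E_{CP,c}$ is the energy near the conductor. By (10), the plane attains the lower bound, in agreement with [2].

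## 7 Conclusions

We have obtained the photon propagator for a magnetoelectric wall of arbitrary shape and profile. Its symmetric reflected part is at most $\mu^2/(4+\mu^2)$ times that of a perfect conductor, which bounds the energies of charges, magnetic dipoles and atoms.

For a charge, this factor is optimal in every convex cavity. The optimal walls are made of cones whose angular density is the ratio of the conductor's induced charge to that of the tangent plane. They also reproduce the planar image charge and image monopole factors throughout the cavity. For any other region the optimum is given by (25), and in a ball it is reached only by uniform filling.

As in [6], the coupling is independent of frequency and the medium has the permittivity and permeability of the vacuum. The optimal constants for spins and atoms in curved cavities are not determined here.

## Appendix A. Proof of Eq. (25)

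For measurable $f$ with $0\le f\le1$ and $f=0$ in $V$, define

$$
I_f(\mathbf e,\mathbf h)=\|\mathbf e-\mathbf E_0\|^2+\int\left[(1-f)\,\mathbf h^2+f\,(\mu\mathbf e-\mathbf h)^2\right].
$$

The right-hand side of (25) is $I_*=\min_{\mathbf e,\mathbf h}\max_fI_f$. Section 4 showed that $-2\mathcal E\le I_*$. When $f$ is an indicator function, $I_f$ is the functional (24) for $\theta=\mu f$. It therefore suffices to find indicator functions $\chi_n$ with $\min I_{\chi_n}\to I_*$.

The integrand equals $(\mathbf h-\mu f\mathbf e)^2+\mu^2f(1-f)\mathbf e^2$. The quadratic part of $I_f$ is thus at least $c(\|\mathbf e\|^2+\|\mathbf h\|^2)$, with $c>0$ depending only on $\mu$. In $f$, the functional is affine and weak-$*$ continuous on a weak-$*$ compact convex set.

Sion's theorem [16] allows the infimum and supremum of a continuous convex-concave function on convex sets to be exchanged when one of the sets is compact. Both extrema are attained here, so there is a saddle point $(f_*;\mathbf e_*,\mathbf h_*)$. In particular, $(\mathbf e_*,\mathbf h_*)$ minimizes $I_{f_*}$, with value $I_*$.

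We claim that there are indicator functions $\chi_n$, vanishing in $V$, such that

$$
\chi_n\overset{*}{\rightharpoonup}f_*,\qquad \|P(\chi_n-f_*)\mathbf e_*\|\to0,\qquad \|P(\chi_n-f_*)\mathbf h_*\|\to0. \tag{35}
$$

Approximate $f_*,\mathbf e_*,\mathbf h_*$ in $\Omega$ by their averages $\bar f,\bar{\mathbf e},\bar{\mathbf h}$ on finitely many small disjoint cubes, and by zero elsewhere. The $L^2$ errors in $\mathbf e_*$, $\mathbf h_*$, $f_*\mathbf e_*$ and $f_*\mathbf h_*$ on $\Omega$ tend to zero as the cubes shrink and exhaust $\Omega$.

In each cube choose a unit vector $\boldsymbol\nu$ orthogonal to both $\bar{\mathbf e}$ and $\bar{\mathbf h}$, which is possible in three dimensions. Let $\chi$ consist of layers normal to $\boldsymbol\nu$, with period $\ell$ and volume fraction $\bar f$. Then $\chi-\bar f=p'(\boldsymbol\nu\cdot\mathbf x/\ell)$ with $p$ bounded and periodic, and

$$
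(\chi-\bar f)\,\bar{\mathbf e}=\nabla\times\left[\ell\,p(\boldsymbol\nu\cdot\mathbf x/\ell)\;\bar{\mathbf e}\times\boldsymbol\nu\right].
$$

Multiply the potential in brackets by a smooth cutoff supported in the cube, and let $\ell\to0$. The field $(\chi-\bar f)\bar{\mathbf e}\,1_{\rm cube}$ then differs from a curl by a term that is arbitrarily small in $L^2$. Its projection by $P$ therefore tends to zero, and the same holds for $\bar{\mathbf h}$. Also $\chi\overset{*}{\rightharpoonup}\bar f$. A diagonal sequence gives (35).

The first limit in (35) implies $I_{\chi_n}(\mathbf e_*,\mathbf h_*)\to I_*$. The gradient of $I_{\chi_n}$ at $(\mathbf e_*,\mathbf h_*)$ is

$$
\mathbf r_n=2\Big(\mathbf e_*-\mathbf E_0+\mu P\chi_n(\mu\mathbf e_*-\mathbf h_*),\ \ \mathbf h_*-\mu P\chi_n\mathbf e_*\Big).
$$

By (35) it converges in norm to the gradient of $I_{f_*}$, which is zero. Hence

$$
I_*\ge\min I_{\chi_n}\ge I_{\chi_n}(\mathbf e_*,\mathbf h_*)-\frac{\|\mathbf r_n\|^2}{4c}\longrightarrow I_* ,
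$$

which proves (25).

## Appendix B. The ball

Let $\Omega$ be the ball of radius $R$ about the origin, with $\theta=\mu1_\Omega$. On gradient fields, $N=\mu^2L(1-L)$ with $L=P1_\Omega P$. Expand $\mathbf u=\sum_{l\ge1}\mathbf u_l$. The potential of $\mathbf u_l$ is $qr^lP_l/4\pi b^{l+1}$ inside the ball, where $P_l$ is the Legendre polynomial of the angle from $\mathbf b$, and it is continued as $r^{-l-1}$ outside. Then $\|\mathbf u_l\|^2=q^2R^{2l+1}/4\pi b^{2l+2}$.

The field $P1_\Omega\mathbf u_l$ is produced by a surface charge proportional to $P_l$, so it is a multiple of $\mathbf u_l$. The multiple is the fraction of $\|\mathbf u_l\|^2$ that lies inside the ball, namely $l/(2l+1)$. Substitution in (13) gives the right-hand side of (27).

Inside the ball, $\mathbf E=\sum_lc_l\mathbf u_l$ and $\mathbf H=\mu\sum_l\frac{l}{2l+1}c_l\mathbf u_l$, where

$$
c_l=\left[1+\frac{\mu^2l(l+1)}{(2l+1)^2}\right]^{-1}=(1-\kappa)\sum_{k\ge0}\frac{\kappa^k}{(2l+1)^{2k}} .
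$$

Therefore

$$
(\mu\mathbf E-\mathbf H)^2-\mathbf H^2=\mu^2\,\mathbf E\cdot\mathbf E',\qquad \mathbf E'=\sum_l\frac{c_l}{2l+1}\mathbf u_l .
$$

Moving the charge from $\mathbf b$ to $t\mathbf b$ multiplies its $l$-th multipole by $t^{-l-1}$, and

$$
\frac1{2l+1}=\frac12\int_1^\infty t^{-1/2}\,t^{-l-1}\,dt .
$$

Multiplication by $1/(2l+1)$ thus replaces a charge by a line charge of the same sign on the ray beyond it. All coefficients in the series for $c_l$ are positive. So in the ball both $\mathbf E$ and $\mathbf E'$ are Coulomb fields of charges with the sign of $q$, located on the ray $\{t\mathbf b:t\ge1\}$.

For $|\mathbf x|<R$ and $t,t'\ge1$, with components taken relative to $\mathbf b$,

$$
(\mathbf x-t\mathbf b)\cdot(\mathbf x-t'\mathbf b)=\mathbf x_\perp^2+(tb-x_\parallel)(t'b-x_\parallel)>0 .
$$

Hence $\mathbf E\cdot\mathbf E'>0$ throughout the ball, which is (26).

## References

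[1] M. Bordag and D. V. Vassilevich, *Casimir force between Chern-Simons surfaces*, arXiv:hep-th/9911179.

[2] V. N. Marachevsky and Yu. M. Pis'mak, *Casimir-Polder effect for a plane with Chern-Simons interaction*, arXiv:0907.1985.

[3] F. Wilczek, Phys. Rev. Lett. **58**, 1799 (1987).

[4] X.-L. Qi, R. Li, J. Zang and S.-C. Zhang, Science **323**, 1184 (2009).

[5] A. Karch, *Electric-magnetic duality and topological insulators*, arXiv:0907.1528.

[6] H. L. Oliveira, L. H. C. Borges, F. E. Barone and F. A. Barone, *Magnetoelectric boundary simulated by a Chern-Simons-like model*, arXiv:2201.00926.

[7] A. Martín-Ruiz, M. Cambiaso and L. F. Urrutia, arXiv:1511.01170 and arXiv:1601.06196.

[8] J. Cornejo Gómez, M. Ibarra-Meneses, L. Medel Onofre and A. Martín-Ruiz, *Electromagnetic response of two interacting topological insulator spheres in external fields*, arXiv:2606.28982.

[9] F. J. Solis and H. García-Compeán, *Surface variables description of axion topological materials*, arXiv:2607.10509.

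[10] P. S. Venkataram, S. Molesky, P. Chao and A. W. Rodriguez, *Fundamental limits to attractive and repulsive Casimir-Polder forces*, arXiv:1911.10295.

[11] J. Olmos-Trigo, *A universal magnetoelectric limit for chiral and Tellegen bi-isotropic scatterers*, arXiv:2605.21011.

[12] G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002).

[13] F. Murat and L. Tartar, *Calculus of variations and homogenization*, in *Topics in the Mathematical Modelling of Composite Materials* (Birkhäuser, 1997); G. Allaire, *Shape Optimization by the Homogenization Method* (Springer, 2002).

[14] M. Avellaneda and A. J. Majda, Commun. Math. Phys. **138**, 339 (1991).

[15] D. Jerison, *Sharp estimates for harmonic measure in convex domains*, in *Partial Differential Equations with Minimal Smoothness and Applications* (Springer, 1992).

[16] M. Sion, Pacific J. Math. **8**, 171 (1958).
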